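\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\parskip=\medskipamount

\begin{document}
\title[$L^p$-cohomology and limit points]{$L^p$-cohomology and limit points
for groups acting on Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamenst\"adt's theorem that a group $\Gamma$ acting
non-elementarily by isometries on a Hadamard manifold of bounded negative
curvature has nonzero first cohomology with coefficients in an $L^p$-space.
The proof uses only Rauch's comparison theorem, the ideal boundary and Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction}

For a countable group $\Gamma$, property (T) amounts to the vanishing of
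$H^1(\Gamma,V)$ for all isometric representations on Hilbert spaces $V$.
For lattices in simple Lie groups of higher rank, the vanishing persists
for all $L^p$-spaces with $1<p<\infty$ \cite{BFGM07}.

In negative curvature it fails for large $p$. Hyperbolic groups
\cite{Yu05,Ni13} and simple Lie groups of rank one \cite{CTV08} act properly
by affine isometries on suitable $L^p$-spaces, whether or not they have
property (T).

Hamenst\"adt \cite{H25} established non-vanishing for every group with a
non-elementary action on a Hadamard manifold $M$ of bounded negative curvature.
As in \cite{H25}, we call an isometric action \emph{non-elementary} if its
orbits are unbounded and no point of the Gromov boundary $\partial M$ is
fixed by the whole group. The purpose of this note is to give a simple proof of
her theorem, in the following explicit form.

\begin{theo}
Let $M$ be a Hadamard manifold of dimension $n\geq 2$ with sectional curvature in
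$[-b^2,-a^2]$, where $0<a\leq b$, and let $\Gamma$ be a discrete group acting
isometrically and non-elementarily on $M$. Then for every $p>(n-1)b/a$, the natural
isometric representation of $\Gamma$ on $V=L^p(T^1M)$ satisfies
$H^1(\Gamma,V)\not=0$.
\end{theo}

The action need not be faithful or proper, and $\Gamma$ need not be finitely
generated. As in \cite{H25}, we obtain

\begin{cor}
Let $G$ be a connected simple Lie group of rank one with finite center.
A subgroup $\Gamma<G$ which lies in no compact subgroup and in no proper parabolic
subgroup has an isometric representation on an $L^p$-space $V$ with
$H^1(\Gamma,V)\not=0$.
\end{cor}

The proof in \cite{H25} adapts a construction of Nica \cite{Ni13} on
$\partial M\times\partial M$. It requires an Ahlfors regular metric on
$\partial M$, H\"older regularity of the mean curvature of horospheres, and the
Ricci flow. The closest earlier work, and the simplest route to the Theorem
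that we know of, is due to Chatterji, Dahmani, Haettel and L\'ecureux
\cite{CDHL19}. Their Theorem 0.1, applied to the full isometry group of $M$,
gives a proper affine action on an $L^p$-space, and this implies
Hamenst\"adt's theorem. Their range of exponents for $M$ is the same as ours.

Both arguments have two parts. An upper bound places a cocycle in $L^p$, and a
lower bound shows that the cocycle is unbounded. The same is true of Nica's short
proof \cite{Ni19} of Yu's theorem for hyperbolic groups. In \cite{CDHL19} the lower
bound is the main task. It is obtained from two-sided estimates for a family of
pseudo-distances, a bundle of function spaces which replaces $TM$, and a lower bound for
the volume of neighborhoods of geodesics.

Our observation is that the second part can be dispensed with. To each
$x\in M\cup\partial M$ we attach the field $f_x$ of directions pointing to $x$,
and we use the cocycle $c(g)=f_{go}-f_o$, where $o\in M$ is a basepoint.
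If $c$ is a coboundary, then $f_o$ differs from an invariant function $F$ by an
$L^p$-function. Translates of an $L^p$-function tend to zero locally as they move
off to infinity. So $f_\xi=F$ for every limit point $\xi$ of $\Gamma$, and
$\xi$ is a global fixed point. This step involves no curvature estimate, no
lower volume bound and no loxodromic element.

The cocycle is not new. It is the one in Example 1.2 and Theorem 2.2 of
\cite{CDHL19}, where its integrability is shown. We merely read vector
fields as functions on $T^1M$, which makes $V$ a scalar $L^p$-space.
The idea of detecting $\ell^p$-cohomology of finitely generated groups by
values at infinity is also well known, see \cite{BMV05} and the proof of Theorem 1.3
of \cite{Pu06}. The decay of translates is the $C_0$-property studied in
\cite{CTV08}. What we add is the use of these ideas in place of the lower bound.
No result from these articles enters the proof.

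Section \ref{bundle} constructs the cocycle. In Section \ref{groups} we show
that it is not a coboundary and deduce the Theorem and the Corollary.

\section{Actions on the unit tangent bundle}\label{bundle}

In this section we construct a cocycle for the isometry group ${\rm Iso}(M)$
of a manifold $M$ as in the Theorem. After rescaling the metric we may assume
that $a=1$. We fix $p>(n-1)b$, and note that $p>1$.

Let $\overline M=M\cup\partial M$. For $z\in M$ and $x\in\overline M-\{z\}$, let
$u_z(x)\in T^1_zM$ be the initial velocity of the unit speed geodesic from $z$
to $x$, and put $u_z(z)=0$. We use two textbook facts.

\begin{enumerate}
\item[(A)] \emph{Rauch comparison} \cite[Theorem 11.10]{Le18}. In the polar
coordinates $(r,\theta)\mapsto\exp_z(r\theta)$ about any point $z\in M$, the metric on
$M-\{z\}$ has the form $dr^2+h_r$, where
\[\sinh^2(r)\,h\leq h_r\leq b^{-2}\sinh^2(br)\,h\]
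and $h$ is the round metric on $T^1_zM$.
\item[(B)] \emph{The ideal boundary} \cite[II.8 and III.H.3]{BH99}. The Gromov
boundary $\partial M$ is the set of asymptoty classes of geodesic rays, and with the
cone topology, $\overline M$ is a compact metrizable space on which ${\rm Iso}(M)$ acts.
For every $z\in M$, the map $u_z$ is continuous on $\overline M-\{z\}$ and injective
on $\partial M$.
\end{enumerate}

Let $\lambda$ be the Liouville measure on $T^1M$, obtained by integrating the round
probability measures on the spheres $T^1_zM$ against the volume of $M$. It is
preserved by ${\rm Iso}(M)$. Hence the formula $(gf)(v)=f(dg^{-1}v)$ defines an
isometric representation on $V=L^p(T^1M,\lambda)$. We use the same notation for
the action on all measurable functions.

For $x\in\overline M$ define a bounded measurable function $f_x$ on $T^1M$ by
\[f_x(v)=\langle v,u_z(x)\rangle\qquad (z\in M,\ v\in T^1_zM).\]
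Since isometries map geodesics to geodesics, we have
\begin{equation}\label{equivariant}
gf_x=f_{gx}\qquad\text{for all }g\in{\rm Iso}(M),\ x\in\overline M.
\end{equation}

\begin{lemma}\label{integrable}
$f_x-f_y\in V$ for all $x,y\in M$.
\end{lemma}
\begin{proof}
Put $D=d(x,y)$. Let $z\in M$ and $r=d(x,z)$. If $r\geq D+1$, then the geodesic
segment from $x$ to $y$ stays at distance at least $r-D$ from $z$. By the first
inequality in (A), its image under $u_z$ has length at most $D/\sinh(r-D)$.
As $\vert u_z(x)-u_z(y)\vert\leq 2$ for every $z$, there is a number $C=C(D)$ with
\begin{equation}\label{decay}
\vert f_x(v)-f_y(v)\vert\leq\vert u_z(x)-u_z(y)\vert\leq Ce^{-d(x,z)}
\qquad\text{for all }z\in M,\ v\in T^1_zM.
\end{equation}
By the second inequality in (A), the sphere of radius $r$ about $x$ has area at most
$C'e^{(n-1)br}$ for a constant $C'$. Therefore
\[\int\vert f_x-f_y\vert^p\,d\lambda\leq
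C^pC'\int_0^\infty e^{((n-1)b-p)r}\,dr<\infty.\qedhere\]
\end{proof}

Fix $o\in M$. By Lemma \ref{integrable} and (\ref{equivariant}), the map
\[c(g)=f_{go}-f_o=gf_o-f_o\]
takes values in $V$ and satisfies $c(g_1g_2)=g_1c(g_2)+c(g_1)$. Thus it defines a
cocycle for every group which acts isometrically on $M$.

\section{Non-elementary groups of isometries}\label{groups}

We now turn to the proof of the Theorem. Let $\Gamma$ act isometrically on $M$.
A \emph{limit point} of $\Gamma$ is a point of $\partial M$ in the closure of the
orbit $\Gamma o$.

\begin{proposition}\label{fixed}
If $c$ is a coboundary for $\Gamma$, then $\Gamma$ fixes each of its limit points.
\end{proposition}
\begin{proof}
Let $w\in V$ be such that $c(g)=gw-w$ for all $g\in\Gamma$, and put $F=f_o-w$. Then
for each $g\in\Gamma$ we have, almost everywhere,
\[gF=F\qquad\text{and}\qquad f_{go}-F=gw.\]
Let $g_k\in\Gamma$ be a sequence with $g_ko\to\xi\in\partial M$. By (B),
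$f_{g_ko}\to f_\xi$ pointwise. Let $K\subset T^1M$ be the set of vectors with
footpoint in the ball $B(o,R)$. By Fatou's lemma,
\[\int_K\vert f_\xi-F\vert^p\,d\lambda
\leq\liminf_{k\to\infty}\int_K\vert g_kw\vert^p\,d\lambda
=\liminf_{k\to\infty}\int_{g_k^{-1}K}\vert w\vert^p\,d\lambda=0.\]
The last equality holds because $w\in L^p$ and the footpoints of $g_k^{-1}K$ have
distance at least $d(o,g_ko)-R\to\infty$ from $o$.

As $R$ is arbitrary, $f_\xi=F$ almost everywhere. By (\ref{equivariant}),
$f_{g\xi}=f_\xi$ almost everywhere for each $g\in\Gamma$. This forces $g\xi=\xi$.
Otherwise $u_z(g\xi)-u_z(\xi)\not=0$ for every $z$ by (B), and on each sphere $T^1_zM$ the
two functions would agree only on the equator orthogonal to this vector, which is a null set.
\end{proof}

\begin{proof}[Proof of the Theorem]
The orbit $\Gamma o$ is unbounded and $\overline M$ is compact, so $\Gamma$ has a limit
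point. This point is not fixed by $\Gamma$ since the action is non-elementary. By
Proposition \ref{fixed}, the class of $c$ in $H^1(\Gamma,V)$ is not zero.
\end{proof}

\begin{proof}[Proof of the Corollary]
The symmetric space $M$ of $G$ has bounded negative curvature. Stabilizers in $G$ of
points of $M$ are compact, and stabilizers of points of $\partial M$ are proper
parabolic subgroups. A group with a bounded orbit fixes a point of $M$ by Cartan's
fixed point theorem. So $\Gamma$ acts non-elementarily, and the Theorem applies.
\end{proof}

\begin{remark}
The lower curvature bound was used only to integrate (\ref{decay}). If the
curvature is merely at most $-1$, then the proof applies verbatim with the volume
replaced by any $\Gamma$-invariant Borel measure $m\not=0$ on $M$ such that
$\int e^{-p\,d(o,z)}dm(z)<\infty$. For a properly discontinuous action one can take the
counting measure on an orbit and any $p>1$ which exceeds the critical exponent.
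This is the range of exponents in \cite{BMV05}.
\end{remark}

\begin{remark}
For real hyperbolic space of dimension $n$ the Theorem covers all $p>n-1$, whereas the
construction in \cite{H25} needs $p\geq 2n-2$. Our argument does not address properness
of the affine action, which is not part of the Theorem. For this we refer to \cite{CDHL19}.
\end{remark}

\end{document}
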